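# Critical avalanches in a networked integrate-and-fire model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ noisy integrate-and-fire neurons, in which every spike raises all the potentials by $\alpha/N$. We study the resulting avalanches when $\alpha$ tends to $1$ at a polynomial rate in $N$. For any Lipschitz drift bounded below by a positive constant, any initial potentials between reset and threshold, and all large times, we prove that avalanches of size $s$ occur at a rate proportional to $s^{-3/2}$ over a polynomial range of sizes, unless they are rarer than any power of $N$. For leaky neurons, the power law is present as soon as $1-\alpha=o(N^{-1/3})$. Without leak, the transition takes place at $1-\alpha\asymp N^{-1/2}$. In that window the power law extends to sizes $N^{1-\eta}$, and the macroscopic avalanches are described by the excursions of an explicitly weighted Brownian bridge.

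## 1. Introduction

Spontaneous cortical activity comes in bursts, called neuronal avalanches. Beggs and Plenz (2003) found that the frequency of bursts of size $s$ decays like $s^{-3/2}$. This is the exponent of a critical branching process, and the observation underlies the hypothesis that neuronal networks operate near a critical point.

The exponent can be derived in the model of Eurich, Herrmann and Ernst (2002), where threshold units receive one positive increment at a time and the avalanche size has an explicit law [see Levina and Herrmann (2014)]. That solution relies on the absence of both leak and diffusion. The networks commonly used in theoretical neuroscience have both [Brunel and Hakim (1999), Ostojic, Brunel and Hakim (2009)], and their invariant measures are not known. The purpose of this paper is to prove the $3/2$ law for such networks.

### 1.1. Precisions

We study the particle system of Delarue, Inglis, Rubenthaler and Tanré (2015a, 2015b):

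$$X^i_t=X^i_0+\int_0^t b(X^i_s)\,ds+W^i_t+\frac{\alpha}{N}S_t-M^i_t,\qquad S_t=\sum_{j=1}^N M^j_t. \tag{1.1}$$

The $W^i$ are independent Brownian motions, and $M^i_t$ counts the spikes of neuron $i$, which fires when it reaches the threshold $1$. A spike may push other neurons over the threshold. An *avalanche* is the set of spikes emitted at one instant, and its *size* is their number.

The main examples are the leaky neuron with suprathreshold current, $b(x)=h-\lambda x$ with $h>\lambda>0$, and the Brownian neuron, $b\equiv h>0$.

### 1.2. Mean-field viewpoint and the critical coupling

The existing theory mostly concerns a fixed $\alpha<1$. As $N\to\infty$, the system leads to a McKean–Vlasov equation. Its solutions may blow up [Cáceres, Carrillo and Perthame (2011)], remain regular for small $\alpha$ [Delarue et al. (2015a)], and can be continued through blow-ups [Delarue et al. (2015b)]. Their fine structure in the absence of reset is described by Delarue, Nadtochiy and Shkolnikov (2022). For $b(x)=h-x$ with $h\le1-\alpha$, convergence to equilibrium under a condition on the initial law is proved in the preprint arXiv:2612.25111.

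In the regular regime, the density of the potentials vanishes linearly at the threshold. A kick of size $\alpha/N$ therefore meets a depleted boundary layer, and the usual picture of a branching process with mean $\alpha$ fails. Moreover, each spike removes only $1-\alpha$ from the total potential. The firing rate thus diverges as $\alpha\to1$, and the finite network must be studied directly.

The closest results on this critical regime concern a front that absorbs particles on a half-line, with no reset and no drift. Dembo and Tsai (2019) found its scaling limit at critical density: the front alternates between jumps and slow motion, according to the sign of the initial fluctuations. Blore, Flynn and Hambly (2025) treat Brownian particles. In these works the critical density is imposed by the initial condition, and each particle is used once. In (1.1) the neurons fire repeatedly, and the dynamics must produce the critical state.

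### 1.3. Present contribution

We prove the $3/2$ law for (1.1), uniformly over large times and initial conditions (Theorems 2.1 and 2.2). We also show that leak strictly widens the critical region, and we compute the scaling limit in the Brownian case (Theorem 2.3).

The proof represents the network as a front moving through a periodic cloud of diffusing particles. It has three parts.

1. A maximum principle shows that the front can rest only near the maximum of a counting function. The density of the cloud there is automatically close to the critical value $1$.
2. An avalanche of more than polylogarithmic size can start only when the boundary layer has collapsed. The front must then have moved faster than diffusively on all previous time scales.
3. Given such a past, the particles ahead of the front form an almost Poisson process. The rest of the avalanche is a critical branching process.

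The counting identity (3.4) is a periodic version of the flux balance used by Dembo and Tsai (2019). The idea that the positive part of the fluctuation sets the speed of the front is also theirs. Conditioning on the past of a front is used, for Poisson initial data, by Sly (2021) and by Blore, Flynn and Hambly (2026). Using the spike count as a clock follows Dou and Zhou (2022) and Sadun and Taillefumier (2022).

### 1.4. Prospects

For a general drift, we obtain the power law only up to a small power of $N$. We do not claim that the exponent $1/3$ for leaky neurons is sharp. The positivity of $b$ is essential to our argument, so subthreshold currents are not covered.

Section 2 contains the statements. Section 3 introduces the front, and Section 4 gives the estimates near it. The three theorems are proved in Sections 5, 6 and 7.

## 2. Main results

### 2.1. Set-up

We use the physical cascade rule of Delarue et al. (2015b), written one spike at a time. As long as some potential is at least $1$, subtract $1$ from the largest one and add $\alpha/N$ to all of them. Since $\alpha<1$, no neuron fires twice in an avalanche, so sizes are at most $N$. Almost surely, each avalanche is started by a single neuron.

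Throughout, $b:(-\infty,1]\to\mathbb R$ is Lipschitz and $h_0:=\inf b>0$. We fix $\gamma\in(0,1/3]$ and assume that

$$N^{-1+\gamma}\le\varepsilon:=1-\alpha\le N^{-\gamma}. \tag{2.1}$$

The initial condition $X_0\in[0,1)^N$ and the time $t\ge\log^4N$ are arbitrary, and all estimates are uniform in both. In particular, $t$ may tend to infinity before $N$ does.

Let $\nu_t(s)$ be the expected number of avalanches of size $s$ during $(t,t+1]$, and let $\bar\nu_t(s)=\sum_{s'\ge s}\nu_t(s')$.

### 2.2. Statements

**Theorem 2.1.** *There exist a constant $C$ and numbers $A=A(N,\alpha,t,X_0)\ge0$ such that, for every $p$, uniformly over the integers $s\in[(\log N)^C,N^{\gamma/36}]$,*

$$\nu_t(s)=A\,s^{-3/2}\Big(1+O\big(\tfrac1{\log N}\big)\Big)+O(N^{-p}),\qquad \bar\nu_t(s)=2A\,s^{-1/2}\Big(1+O\big(\tfrac1{\log N}\big)\Big)+O(N^{-p}).$$

Each neuron fires at an average rate of order $1/\varepsilon$. The second theorem gives conditions under which the amplitude $A$ is at least of this order, so that the terms $O(N^{-p})$ can be dropped.

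**Theorem 2.2.** *We have $A\ge1/\varepsilon$ for large $N$ in each of the following cases:*

*(i) $b$ is arbitrary and $\varepsilon\le N^{-4/5}$;*

*(ii) $b(x)=h-\lambda x$ with $h>\lambda>0$, and $\varepsilon=o(N^{-1/3})$;*

*(iii) $b\equiv h$ and $\varepsilon=O(N^{-1/2})$.*

### 2.3. Illustration: The Brownian case

Let $b\equiv h$, and let $B$ be a standard Brownian bridge, viewed as a function on $\mathbb R/\mathbb Z$. For $\theta>0$, put $Y_\theta=B+y$, where $y$ is the unique random constant such that $2h\int_0^1(B+y)_+=\theta$. Let $\mathcal O$ be the Lebesgue measure of $\{Y_\theta>0\}$, let $\mathcal L$ be the occupation density of $Y_\theta$ at $0$, and set

$$\varpi=\frac{\sinh(h\mathcal O)}{h\mathcal O}\exp\Big(\frac{\theta^2}2-2h^2\int_0^1(Y_\theta)_+^2\Big).$$

Jensen's inequality gives $\varpi\le\sinh(h)/h$, and we shall see that $\mathbb E\varpi=1$. For $\theta=0$, put $Y_0=B-\max B$ and $\varpi=1$.

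**Theorem 2.3.** *Let $b\equiv h$.*

*(i) There is a constant $C$ such that, if $\varepsilon\ge N^{-1/2}(\log N)^C$, then $\bar\nu_t((\log N)^C)=O(N^{-p})$ for every $p$.*

*(ii) Suppose that $\varepsilon\sqrt N\to\theta\in[0,\infty)$. For every $f\in C[0,1]$ vanishing near $0$,*

$$\frac\varepsilon h\sum_s f\Big(\frac sN\Big)\nu_t(s)\longrightarrow\mathbb E\Big[\varpi\sum_I f(|I|)\Big],$$

*where $I$ ranges over the connected components of $\{Y_\theta<0\}$ in $\mathbb R/\mathbb Z$.*

*(iii) Suppose that $\varepsilon=\theta/\sqrt N$ with $\theta>0$. For every $\eta>0$, uniformly over $s\in[N^\eta,N^{1-\eta}]$,*

$$\frac\varepsilon h\,\bar\nu_t(s)\sim\mathbb E[\varpi\mathcal L]\,\sqrt{\frac N{2\pi s}}.$$

The factor $\varepsilon/h$ turns a count per unit time into a count per $N$ spikes. When $\theta=0$, the limit in (ii) is $f(1)$: almost every spike belongs to an avalanche involving almost the whole network. When $\theta>0$, the path $Y_\theta$ changes sign with positive probability, so the limit measure in (ii) and the constant in (iii) are nonzero.

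For $1-\alpha=N^{-2/5}$, for example, the leaky network obeys the $3/2$ law, whereas the Brownian network has essentially only polylogarithmic avalanches.

## 3. The network as a moving front

### 3.1. Conventions

Set $a=\gamma/6$. An event is *negligible* if its probability is $O(N^{-p})$ for every $p$. Its complement holds *with overwhelming probability* (w.o.p.).

We write $\xi\prec\zeta$, or $\xi=O_\prec(\zeta)$, if there is a constant $C$ such that, w.o.p., $|\xi|\le(\log N)^C\zeta$ for all values of the parameters simultaneously. Unless stated otherwise, times range over $[t-C',t+C']$, where $C'$ is an arbitrary constant.

A union of polynomially many uniformly negligible events is negligible. Uniformity in continuous parameters will always follow from a polynomially fine grid, the modulus of continuity of Brownian motion, and the monotonicity or smoothness of the quantity concerned. By time change, the increments of a continuous martingale with polynomially bounded bracket satisfy $\Delta\mathcal M\prec(\Delta\langle\mathcal M\rangle)^{1/2}+N^{-3}$.

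Kicks are positive, and resets leave the potential nonnegative. Hence

$$X^i_t\ge\inf_{s\le t}\big[h_0(t-s)+W^i_t-W^i_s\big]. \tag{3.1}$$

Thus $(X_t^i)_-$ has an exponential tail, uniformly in $t$, and w.o.p. all potentials exceed $-\log^2N$ on any given time interval of polylogarithmic length. Summing (1.1) gives, over any interval,

$$\varepsilon\,\Delta S=\sum_i\Big(\int b(X^i_s)\,ds+\Delta W^i-\Delta X^i\Big). \tag{3.2}$$

Spike counts therefore have polynomially bounded second moments. Negligible events contribute $O(N^{-p})$ to all the expectations below.

### 3.2. Reformulation

We magnify space by $N$ and time by $N^2$, writing $u=N^2t$. Put

$$y_i(u)=N\Big(1-X^i_0-\int_0^{t}b(X_s^i)\,ds-W^i_t\Big),\qquad dy_i=dB_i-N^{-1}b(X^i)\,du,$$

where the $B_i$ are independent standard Brownian motions. The points $y_i+kN$, $k\in\mathbb Z$, are the *copies* of neuron $i$.

Let $u_n$ be the time of the $n$th spike. A *state* is a pair $(n,u)$ with $u_n\le u\le u_{n+1}$: the time is $u$, and $n$ spikes have been processed. If $m_i$ of them were emitted by neuron $i$, then

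$$N(1-X^i)=y_i+m_iN-\alpha n. \tag{3.3}$$

We call $\alpha n$ the *front*. The copies with $k<m_i$ are *dead*, and the others are *alive*. A spike thus kills an alive copy lying at or to the left of the front, and moves the front to the right by $\alpha$. Dead copies keep moving.

Let $P$ be the number of alive copies at or to the left of the front. These are the pending spikes. Let $D$ be the number of dead copies strictly to the right of the front. This is the *deficit* of the boundary layer, and it does not increase during an avalanche. Define the $N$-periodic function

$$H_u(x)=x-\sum_i\Big(\Big\lfloor\frac{x-y_i(u)}N\Big\rfloor+1\Big).$$

Its oscillation is at most $N$, and the number of copies in $(x,x']$ is $x'-x-H_u(x')+H_u(x)$. The $i$th summand is the index of the first copy of neuron $i$ to the right of $x$. Comparing it with $m_i$ gives

$$K:=D-P=\varepsilon n+H_u(\alpha n). \tag{3.4}$$

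We write $S(u)$ for the number of spikes up to and including time $u$, and $F(u)=\alpha S(u)$. A time $u$ alone refers to the state $(S(u),u)$, in which $P=0$. A subscript $k$, as in $D_k$ or $K_k$, refers to the state $(k,u_k)$.

Finally, set $K^*=\varepsilon n+\sup_xH_u(x)$. We have $K\ge-1$ between avalanches and at the start of each of them, and $K^*$ increases during an avalanche. Hence $K^*\ge-1$ in every state.

### 3.3. A priori bounds

**Lemma 3.1.** *We have $K^*\prec N^{1-3a}$ and $D\prec N^{1-3a}$. Moreover, w.o.p. all potentials are at least $-1$, and*

$$\frac{h_0N}{2\varepsilon}\le S_{t+1}-S_t\le \frac{CN}\varepsilon.$$

*Proof. First step.* For $0\le u'-u\prec N^2$,

$$\sup H_{u'}\le\sup H_u-h_0(u'-u)/N+O_\prec(\sqrt N). \tag{3.5}$$

Indeed, replacing $b$ by $h_0$ on $[u,u']$ moves the copies to the right, and so increases $H_{u'}$. After this replacement, and given the configuration at time $u$, $H_{u'}(x)$ is a sum of $N$ independent terms with fluctuations $O_\prec(1)$. Its mean is a Gaussian average of $H_u$, minus $h_0(u'-u)/N$. Hoeffding's inequality gives (3.5).

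*Second step.* Let $\delta=N^{-\gamma}\log^4N$. Call the time block $[u-\delta N^2,u]$ ending at a state $(n,u)$ *slow* if it contains fewer than $N\log^3N$ spikes, and *fast* otherwise. By (3.5) and (2.1), $K^*$ decreases by at least $h_0\delta N/2$ over a slow block.

During any block, all copies move by at most some $w\prec N\sqrt\delta\prec N^{1-3a}$. Consider a fast block, and let $n-2N\le m\le n$. A copy that was dead at the beginning of the block was then at most $N\log^2N$ ahead of the front, and hence to the left of $\alpha m$. A copy killed during the block by one of the first $m$ spikes was to the left of $\alpha m$ when killed. At time $u$, all these copies lie to the left of $\alpha m+w$. Therefore

$$H_u(\alpha m+w)\le w-\varepsilon m.$$

The points $\alpha m+w$ cover a period with mesh at most $1$, and $H_u(x+r)\le H_u(x)+r$ for $r\ge0$. So $K^*\le w+1+2\varepsilon N\prec N^{1-3a}$ at the end of a fast block. The case $m=n$ also shows that all potentials are then at least $-w/N$.

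*Third step.* By (3.1), w.o.p. $K^*\le D+N\le2N\log^2N$ throughout the period considered and the preceding $\log^3N$ units of original time. Go backwards from any state, block by block. Since $K^*\ge-1$, we meet a fast block within original time $O(\log^2N)$, and $K^*$ has decreased over each block since then. This proves the bound on $K^*$, and thus the bound on $D$.

With this improved bound, a fast block is met within original time $O_\prec(N^{-\gamma/2})$. In such a time a potential falls by at most $O_\prec(N^{-\gamma/4})$, except at resets. Hence $X^i\ge-1$.

The lower bound on the number of spikes follows from (3.5) and $\varepsilon\Delta S=\Delta K^*-\Delta\sup H$. The upper bound follows from (3.2). ∎

From now on, we may therefore treat $b$ as bounded.

## 4. Local estimates near the front

### 4.1. Heat kernel estimates

Let $g_\sigma$ be the centered Gaussian density of variance $\sigma^2$. In a state $(n,u)$, put $q(u,x,\sigma)=\sum_{y\text{ dead}}g_\sigma(x-y(u))$. Let $\xi_k$ be the position at which the $k$th spike kills a copy. It lies at or to the left of the front.

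**Lemma 4.1.** *Let $1\le\sigma\le V\le N^{1-a}$, and set $\sigma(r)=(\sigma^2+u-r)^{1/2}$.*

*(i) Every unit interval contains $O_\prec(1)$ copies.*

*(ii) If $\sigma<V$ and $u'=u-V^2+\sigma^2$, then*

$$q(u,x,\sigma)=q(u',x,V)+\sum_{S(u')<k\le n}g_{\sigma(u_k)}(x-\xi_k)+O_\prec\big(V/N+\sigma^{-1/2}\big).$$

*(iii) There is a number $\kappa=\kappa(u,x,V)$ such that, whenever $u'\le u$ and $d:=|x'-x|+\sqrt{u-u'}\le V/2$,*

$$H_{u'}(x')-H_u(x)-\kappa(x'-x)\prec1+\sqrt d+dV/N+d^2/V.$$

*Proof.* For every copy, Itô's formula gives

$$d\,g_{\sigma(r)}(x-y(r))=-g'_{\sigma(r)}(x-y(r))\,dy(r). \tag{4.1}$$

The copies with $|x-y|>\sigma(r)\log N$ contribute $O(N^{-p})$ in total, and we ignore them. For the others, $|g'_{\sigma(r)}|\le g_{\sigma(r)}\log N/\sigma(r)$. Each neuron has at most one such copy when $\sigma(r)\le N/\log^3N$.

(i) Take $\sigma=1$, and let $Z(r)$ be the sum of $g_{\sigma(r)}(x-y(r))$ over all copies. Start at the time when $\sigma(r)=N/\log^3N$, at which $Z\prec1$. Put $Z^*=1+\sup Z$. The drift of $Z$ contributes at most $CZ^*N^{-1}\log N\int dr/\sigma(r)=o(Z^*)$. Its bracket is at most $CZ^*\log^2N\int dr/\sigma(r)^3\le CZ^*\log^2N$. Thus $Z^*\prec1+\sqrt{Z^*}$, which proves (i).

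Consequently, for $j\le2$ and $1\le\sigma\le 2N^{1-a}$, sums over all copies satisfy

$$\sum|g_\sigma^{(j)}(x-y)|\prec\sigma^{-j},\qquad\sum|g_\sigma^{(j)}(x-y)|^2\prec\sigma^{-2j-1}. \tag{4.2}$$

(ii) Sum (4.1) over the dead copies, adding one term at each spike. By (4.2), the drift is $O_\prec(V/N)$ and the bracket is $O_\prec(1/\sigma)$.

(iii) By (i), $g_1*H_u-H_u\prec1$, so we may work with $g_1*H$. With $\sigma=1$, Itô's formula reads

$$d\big(g_{\sigma(r)}*H_r\big)(x)=\sum g_{\sigma(r)}(x-y(r))\,dy(r).$$

Integrate from the time $u-V^2$, once for $(u,x)$ and once for $(u',x')$, and subtract.

The initial terms are Gaussian averages of $H_{u-V^2}$ at scales comparable to $V$. By (4.2), the second derivative of such an average in $x$, and its first derivative in the variance, are $O_\prec(1/V)$. The initial terms therefore differ by $\kappa(x'-x)+O_\prec(d^2/V)$.

For $r\ge u-4d^2$, we estimate the two integrals separately. Their drifts are $O_\prec(d^2/N)$ and their brackets are $O_\prec(d)$.

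For $r<u-4d^2$, the absolute differences of the two kernels sum to $O_\prec(d/\sigma(r))$, and their squares sum to $O_\prec(d^2/\sigma(r)^3)$. This gives a drift $O_\prec(dV/N)$ and a bracket $O_\prec(d)$. ∎

### 4.2. The density at the front is critical

Set $\omega(d)=1+\sqrt d+N^{-a}d$.

**Lemma 4.2.** *Let $(n,u)$ be a state with $P\le1$. If $u'\le u$ and $d=|x-\alpha n|+\sqrt{u-u'}\le N^{1-2a}$, then*

$$H_{u'}(x)-H_u(\alpha n)\prec\omega(d).$$

*Moreover, for every $u'<u$,*

$$D(u')\le D(n,u)+O_\prec\Big(\omega\big(\alpha n-F(u')+\sqrt{u-u'}\big)\Big). \tag{4.3}$$

*Proof.* Apply Lemma 4.1(iii) at $(u,\alpha n)$ with $V=N^{1-a}$. For $d\le N^{1-2a}$, its error term is $O_\prec(\omega(d))$. Since $K\ge-1$,

$$H_u(\alpha n\pm N^{1-2a})-H_u(\alpha n)\le K^*+1\prec N^{1-3a}.$$

Using both signs, we obtain $\kappa\prec N^{-a}$, which proves the first claim. Inequality (4.3) follows from (3.4) when the argument of $\omega$ is at most $N^{1-2a}$, and from $D\prec N^{1-3a}$ otherwise. ∎

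### 4.3. Collapse of the boundary layer

Consider an avalanche starting in the state $(n,u)$. Put $x_0=\alpha n$, $D_0=1+D(n,u)$, and

$$\ell(T)=x_0-F(u-T),\qquad0<T\le N^2.$$

**Proposition 4.3.** *At the start of every avalanche, all dead copies lie to the left of $x_0+O_\prec(D_0)$. Furthermore, there is an integer $s_0=\lceil(\log N)^{C_0}\rceil$ such that, w.o.p., every avalanche of size at least $s_0$ starts with $D\le s_0$, with no dead copy beyond $x_0+s_0$, and with*

$$\ell(T)\ge\sqrt T\log^2N-s_0\qquad(0<T\le N^2). \tag{4.4}$$

*In particular, w.o.p. $\min(D,P)\le s_0$ in every state, so that $D=K_++O_\prec(1)$.*

*Proof. First step: a slow front creates a deficit.* We claim that, for $\sigma\le N^{1-5a/2}$,

$$F(u'+\sigma^2)-F(u')\le\sigma\quad\Longrightarrow\quad\sigma\prec1+D(u'+\sigma^2). \tag{4.5}$$

We may assume that $\sigma$ exceeds a large power of $\log N$. By Lemma 4.2, the interval $(F(u')-\sigma,F(u')]$ contains at least $\sigma/2$ copies at time $u'$, and all of them are dead. Put $\sigma_1=\sigma/\log^2N$ and $x=F(u')+2\sigma$. The source terms in Lemma 4.1(ii) are nonnegative, so

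$$q(u'+\sigma^2,x,\sigma_1)\ge c$$

for an absolute constant $c>0$. The copies behind the front are at distance at least $\sigma$ from $x$, and contribute $O(N^{-p})$. Each remaining dead copy contributes at most $1/\sigma_1$. Hence $D(u'+\sigma^2)\ge c\sigma_1/2$.

*Second step: the width of the layer.* We claim that

$$\ell(T)\le\sqrt T\log^2N\quad\Longrightarrow\quad\sqrt T\prec D_0. \tag{4.6}$$

Let $\sigma=\min\{\sqrt T/(4\log^2N),N^{1-5a/2}\}$. The interval $[u-T,u-T/2]$ contains at least $T/(4\sigma^2)$ disjoint intervals of length $\sigma^2$. On one of them the front advances by at most $\sigma$, so (4.5) applies. Since $D\prec N^{1-3a}$, the minimum defining $\sigma$ is attained by its first term. Then (4.3) gives

$$\sqrt T\prec D_0+T^{1/4}+N^{-a}\sqrt T,$$

which proves (4.6).

Now let a dead copy lie at $x_0+w$, with $w>0$. Either it was killed at some time $u-T$ with $T\le N^2$, or it was already dead at time $u-N^2$. In the second case it was then at most $N$ ahead of the front, by Lemma 3.1, and we take $T=N^2$. In both cases the modulus of continuity gives

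$$w+\ell(T)\le2(\sqrt T+1)\log N.$$

If $T\ge1$, then (4.6) applies. In all cases, $w\prec D_0$.

*Third step: a large avalanche forces a small deficit.* Suppose that the avalanche has size at least $s$, where $s$ is a power of $\log N$ to be chosen. The implicit exponents in this step do not depend on $s$.

The interval $[x_0,x_0+s]$ contains at least $s$ alive copies. By Lemma 4.2, it contains $s+O_\prec(\sqrt s)$ copies in total, and hence $O_\prec(\sqrt s)$ dead ones. With $\sigma=s/\log^2N$, it follows that $q(u,x_0+s/2,\sigma)\prec s^{-1/2}$.

Apply Lemma 4.1(ii) with $V=N^{1-a}$. Each source term decreases in $x$ on $[x_0,\infty)$, and the initial term has derivative $O_\prec(1/V)$. Therefore

$$q(u,x,\sigma)\prec s^{-1/2}\qquad\text{for }x_0+s/2\le x\le x_0+N^{1-2a}.$$

The layer has width $O_\prec(D_0)$, and $D_0\prec N^{1-3a}$. Integrating over it, we find

$$D_0\prec\sqrt s+D_0s^{-1/2}.$$

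If $s$ is a sufficiently large power of $\log N$, the last term can be absorbed, and $D_0\prec1$. The assertions about $s_0$ now follow from the second step, with $C_0$ large enough. For the last assertion, note that $P$ never exceeds the size of the current avalanche. ∎

### 4.4. Elapsed time and deficit

Let $1\le r\le N^{1/3}$. Let $\psi$ be the $C^1$ function that vanishes on $(-\infty,-r]$ and satisfies $\psi''=r^{-1}\mathbf 1_{(-r,0]}$. Put

$$\Psi=\sum_{y\text{ dead}}\psi(y-\alpha n),\qquad\rho(u)=r^{-1}\#\{\text{copies in }(F(u)-r,F(u)]\}.$$

By Proposition 4.3, $\Psi\prec(D_0+r)^2$ from the start to the end of an avalanche.

**Lemma 4.4.** *Let $(n,u)$ precede $(n',u')$. Put $\Delta=u'-u$, and let $D^*$ be the largest deficit between these two states. Then*

$$\Psi'-\Psi=\frac12\int_u^{u'}\rho-\alpha\sum_{n<k\le n'}D_k+O_\prec\Big(1+r(n'-n)+\frac{(D^*+r)\Delta}N+\sqrt{(D^*+r)\Delta}\Big).$$

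*Proof.* Between avalanches, all copies behind the front are dead, so the Itô correction is $\rho/2$. We have $0\le\psi'\le1$, and only $D+O_\prec(r)$ copies contribute to $\Psi$. This bounds the drift and the bracket. At the $k$th spike, the newly killed copy adds at most $r/2$ to $\Psi$, and the shift of the front subtracts $\alpha D_k+O_\prec(r)$. ∎

## 5. Proof of Theorem 2.1

*First step: reduction to a system without drift or reset.* Choose $v\sim N^{2a}$ such that $N^2/v^2$ is an integer. Divide the magnified interval corresponding to $(t,t+1]$ into pieces $(u_*+v^2,u_*+2v^2]$. It suffices to treat one piece.

On $[u_*,u_*+2v^2]$, remove the bounded drifts $b(X^i\vee(-1))/N$ by Girsanov's theorem. The exponent has bracket $O(v^2/N)$. The density is therefore $1+O_\prec(v/\sqrt N)$, and both it and its inverse have bounded second moments. Negligible events are unchanged. Expected avalanche counts change by a factor $1+O(N^{-1/4})$ and an additive term $O(N^{-p})$. Under the new measure, the $y_i$ coincide w.o.p. with independent Brownian motions.

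Let $z_i$ be the first alive copy of neuron $i$ at time $u_*$. These copies can advance the front by at most $\alpha N$. All the other alive copies start beyond $F(u_*)+N$, and they move by at most $v\log N=o(\varepsilon N)$. They are therefore never reached. This is where the lower bound in (2.1) is used.

We may thus work with $N$ independent Brownian particles $z_i$, each of which is absorbed by the front at most once. We condition on their starting points.

*Second step: conditional independence.* Put $s_1=3s_0$. Consider the $j$th avalanche after $u_*$, where $j\le N$. Let $U$ be its time, let $x_0$ be the position of the front at its start, and put $x_1=x_0+\alpha s_1$. Let $E_j$ be the event that the following three conditions hold:

- $U\in(u_*+v^2,u_*+2v^2]$;
- the avalanche continues after $s_1$ spikes, and the number $m$ of pending spikes at that stage satisfies $1\le m\le s_1^2$;
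- inequality (4.4) holds for $T\le U-u_*$.

By Proposition 4.3 and Lemma 4.1(i), with $C_0$ large enough, w.o.p. every avalanche of size greater than $s_1$ in the piece satisfies these conditions.

Let $I$ be the set of particles that are absorbed or pending at that stage. Let $\mathcal G$ record $I$ and the paths of the particles in $I$. For a given set $I_0$, the event $E_j\cap\{I=I_0\}$ is the intersection of two kinds of events. The first is that the same event occurs in the system made of the particles of $I_0$ alone. The others state, for each $i\notin I_0$, that $z_i$ avoids the front of that smaller system up to the stage considered.

Hence, on $E_j$ and given $\mathcal G$, the particles outside $I$ are independent Brownian motions, each conditioned on

$$z_i>F\ \text{ on }[u_*,U),\qquad z_i(U)>x_1.$$

*Third step: the conditional intensity.* We need only consider particles with $|z_i(u_*)-x_1|\le v\log N$, since w.o.p. no other particle lies in $(x_1,x_1+v]$ at time $U$.

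Take such a particle and a point $y\in(x_1,x_1+v]$. With probability $1-O(N^{-p})$, the Brownian bridge from $z_i(u_*)$ to $y$ lies, at every time $U-T$, to the right of

$$x_1-(3\sqrt T+1)\log N.$$

By (4.4), it then avoids the front. Up to a factor $1+O(N^{-p})$, the conditional density $f_i$ of $z_i(U)$ on $(x_1,x_1+v]$ is thus proportional to the unconditioned Gaussian density. The logarithmic derivative of the latter is $O(v^{-1}\log N)$. Since $\int f_i\le1$, we get $f_i\prec1/v$. With $L=N^a$, we also get

$$\sum_if_i(y)=\Lambda_0\big(1+O_\prec(L/v)\big)\qquad\text{on }(x_1,x_1+L],$$

for some $\mathcal G$-measurable number $\Lambda_0$.

On $E_j$, w.o.p. the interval $(x_1,x_1+L]$ contains no dead copy and no alive copy other than the $z_i$. By Lemma 4.2, it contains $L+O_\prec(\sqrt L)$ particles. Given $\mathcal G$, this count is a sum of independent Bernoulli variables, with some mean $\Lambda$. It lies within $2\sqrt\Lambda$ of $\Lambda$ with conditional probability at least $3/4$. Consequently $\Lambda=L+O_\prec(\sqrt L)$ on $E_j$, and

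$$\sum_if_i=1+O_\prec(N^{-a/2})\qquad\text{on }(x_1,x_1+L].$$

*Fourth step: conclusion.* Let $s\le N^{a/6}=N^{\gamma/36}$. By Le Cam's inequality, independent points that fall in a set with probabilities $p_i$ form, on that set, a process within total variation distance $\sum p_i^2$ of the Poisson process with the same intensity. Also, the distance between two Poisson processes is at most the $L^1$ distance between their intensities.

Given $\mathcal G$, the particles in $(x_1,x_1+s]$ are therefore within distance

$$O_\prec\big(s^2/v+sN^{-a/2}\big)=O_\prec\big(s^{-3/2}N^{-a/12}\big)$$

of a Poisson process of intensity $1/\alpha$.

For this Poisson process, the number of pending spikes is a random walk started at $m$, with steps distributed as $\mathrm{Poisson}(1)-1$. It hits $0$ almost surely. By the hitting time formula [Dwass (1969)], it first does so at step $k$ with probability

$$\frac mk\,\frac{e^{-k}k^{k-m}}{(k-m)!}=\frac m{\sqrt{2\pi}}\,k^{-3/2}\big(1+O(m^2/k)\big)\qquad(k\ge m^2).$$

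The avalanche has size $s$ when $k=s-s_1$. Summing over $k\ge s-s_1$ gives the probability that its size is at least $s$. Both events depend only on the particles in $(x_1,x_1+s]$.

For $s\ge s_1^4\log N$, all the relative errors are $O(1/\log N)$. The theorem follows, with $A$ equal to the sum of $(2\pi)^{-1/2}\mathbb E[m\mathbf 1_{E_j}]$ over $j$ and over the pieces. ∎

## 6. Proof of Theorem 2.2

Put $s_*=\lfloor N^{\gamma/36}\rfloor$. By Theorem 2.1, it is enough to prove that

$$\bar\nu_t(s_*)\ge\frac c{\varepsilon\log^2N}. \tag{6.1}$$

In case (iii), this follows from Theorem 2.3(ii) by taking subsequences. For the other two cases, call a set of consecutive spikes *quiet* if none of them belongs to an avalanche of size at least $s_*$.

### 6.1. General drift

Put $w=N^{0.21}$, $l=\lfloor N^{0.44}\rfloor$, $m=\lceil\log N\rceil$ and $L=ml$. Lemma 4.4 with $r=1$ gives $\sum D_k\prec N^2$, where the sum is over the spikes of $(t,t+1]$. By Lemma 3.1, the average deficit and the average magnified time between spikes are both $O_\prec(\varepsilon N)=O_\prec(N^{0.2})$.

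Cut these spikes into groups of $L$. By Markov's inequality, w.o.p. at least half of the groups last at most $Lw$ and satisfy $D_k\le w$ for nine tenths of their indices. We claim that w.o.p. no such group is quiet. An avalanche meets at most $N/L+2$ groups, so the claim gives $\bar\nu_t(s_*)\ge c/\varepsilon$.

Suppose that such a group is quiet, and let $u$ be its initial time. There is a progression $k_0+jl$, $0\le j<m$, on nine tenths of which $|K|\le w$. By Lemma 4.1(iii) with $V=N^{2/3}$, the function $H$ changes by $O_\prec((Lw)^{1/4})=o(w)$ during the group. By (3.4), there are then $m$ consecutive intervals of length $\alpha l$, at least half of which contain $l+O(w)$ copies at time $u$.

This event is negligible for each fixed time and location. To see it, condition on the configuration at time $u-N$. Discarding the drift after that time moves the copies by $O(1)$, and changes the counts by $O_\prec(1)$. The neurons are then independent, and each has a copy in the union of the intervals with probability $O(L/\sqrt N)=o(1)$.

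Reveal the intervals in turn. Each new count is conditionally a sum of independent Bernoulli variables with parameters at most $1/2$. If its mean is at least $l/2$, its atoms are $O(l^{-1/2})$. Otherwise, Chebyshev's inequality applies. In both cases it equals $l+O(w)$ with probability $O(w/\sqrt l)$. The event thus has probability at most $2^m(CN^{-0.01})^{m/2}$, up to a negligible term. This proves the claim.

### 6.2. The leaky case

The synchronizing effect of leak is classical in the absence of noise [Mirollo and Strogatz (1990)]. Here it appears as an unstable mode, which the noise excites.

We return to the original units. Let $t_k$ be the time of the $k$th spike, let $\mu$ be the empirical measure of the potentials, and put $\mathcal Af=bf'+f''/2$.

*First step: an unstable mode.* There is a complex number $z$ with $\operatorname{Re}z>0$ such that $\varphi(x)=e^{zx}$ satisfies

$$\int_0^1\mathcal A\varphi=0. \tag{6.2}$$

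Indeed, for large $|z|$, this equation is equivalent to

$$e^z=Q(z):=\frac{z^2+2hz+2\lambda}{z^2+2(h-\lambda)z+2\lambda}.$$

We have $Q=1+O(1/z)$ and $Q'=O(1/z^2)$. For large integers $k$, the contraction principle therefore gives a solution $z=2\pi ik+\log Q(2\pi ik)+O(k^{-3})$. Its real part is $2\lambda(2h-\lambda)/(2\pi k)^2+O(k^{-3})$, which is positive for large $k$. Fix one such $z$.

*Second step: the empirical measure during a quiet period.* Let $m=\lceil\log^2N\rceil$, and let $n-S_t$ be deterministic. Suppose that the spikes $k$ with $|k-n|\le10mN$ occur in $(t,t+1]$ and form a quiet set. Each of these spikes is emitted at a potential in $[1,1+s_*/N]$.

Let $f$ be smooth with support in $[-2,3]$. Start from a state with spike count $k$ and empirical measure $\mu$, and follow the empirical mean of $f(\cdot-\alpha j/N)$ after $j$ further spikes. Spike number $j+1$ changes this quantity by

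$$N^{-1}\big[f(-\alpha j/N)-f(1-\alpha j/N)\big]+O(s_*/N^2).$$

Between spikes, its drift is $O(1)$ and its bracket grows at rate $O(1/N)$. At $j=5N$ it vanishes. The Riemann sum of the displayed terms is $-\alpha^{-1}\int_0^1f+O(s_*/N)$. Since $\varepsilon N\ge N^\gamma$, we conclude that, w.o.p.,

$$\Big|\langle f,\mu\rangle-\int_0^1f\Big|\le C_f\big(\varepsilon+t_{k+5N}-t_k\big), \tag{6.3}$$

as long as these $5N$ spikes belong to the quiet set. All potentials lie in $[-1,2]$, so (6.3) holds for every smooth $f$.

*Third step: the duration of the blocks.* Divide the quiet set into blocks of $5N$ spikes, with durations $\delta_j=t_{n+5(j+1)N}-t_{n+5jN}$. Apply (3.2), and (6.3) with $f(x)=x$, between the beginnings of blocks $j_1<j_2$. The martingale term is at most $\frac{h_0}2\sum\delta_j+\varepsilon$, so

$$\sum_{j=j_1}^{j_2}\delta_j\le C\big(\varepsilon(j_2-j_1)+\delta_{j_1}+\delta_{j_2}\big),\qquad \varepsilon(j_2-j_1)\le C\Big(\varepsilon+\sum_{j=j_1}^{j_2}\delta_j\Big). \tag{6.4}$$

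Fix $|j_0|<m$, and put $G_k=\sum_{|j-j_0|\le k}\delta_j$. The first inequality gives $G_{k-1}\le(1-1/C)G_k+\varepsilon k$. Since $G_m\le1$, iteration yields $\delta_{j_0}\le C'\varepsilon$.

By the second inequality, a bounded number of consecutive blocks lasts at least $\varepsilon$. By (6.2) and (6.3), we also have $|\langle\mathcal A\varphi,\mu\rangle|\le C\varepsilon$ throughout the blocks $0,\dots,m-2$.

*Fourth step: the noise excites the mode.* Put $Z=\langle\varphi,\mu\rangle$ and $\zeta=e^{z\alpha/N}$. A spike of the quiet set replaces $Z$ by

$$\zeta\big(Z+(1-e^z)/N\big)+O(s_*/N^2).$$

Let $\bar Z$ be the fixed point of this affine map without its error term. It is bounded. Apply Itô's formula to $\zeta^{-j}(Z-\bar Z)$ over the blocks $0,\dots,m-2$, where $j$ counts the spikes after the $n$th. Denote its martingale part by $\mathcal M$.

The weights $|\zeta^{-j}|$ decay geometrically from block to block. The terminal value is thus $O(N^{-p})$, the drift contributes $O(\varepsilon^2)$, and the spikes contribute $O(s_*/N)$. Put $\sigma^2=\varepsilon/N$ and $w=\bar Z-Z_n$. Since $\varepsilon=o(N^{-1/3})$, quietness implies, w.o.p., that

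$$|\mathcal M-w|\le C(\varepsilon^2+s_*/N)=o(\sigma),\qquad c\sigma^2\le\langle\mathcal M,\overline{\mathcal M}\rangle\le C\sigma^2. \tag{6.5}$$

The bounds on the bracket come from the third step.

Condition on the past at the stopping time $t_n$, which determines $w$. Stop $\mathcal M$ when its bracket exceeds $C\sigma^2$. Suppose that (6.5) has conditional probability $1-\eta\ge1/2$. Then $|w|=O(\sigma)$ by Chebyshev's inequality. Using the fourth moment of $\mathcal M$, we obtain

$$c\sigma^2/2\le\mathbb E|\mathcal M|^2\le\mathbb E|\mathcal M-w|^2\le o(\sigma^2)+C'\sqrt\eta\,\sigma^2.$$

So $\eta$ is bounded below by a positive constant. The set of spikes considered therefore fails to be quiet with probability bounded away from zero.

The first $h_0N/(2\varepsilon)$ spikes after time $t$ contain at least $c/(\varepsilon\log^2N)$ such sets, separated from one another by more than $N$ spikes. By Lemma 3.1, w.o.p. they all occur in $(t,t+1]$. This proves (6.1). ∎

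## 7. Proof of Theorem 2.3

### 7.1. Preliminary estimates and proof of (i)

When $b\equiv h$, the $y_i$ are independent. Since $t\ge\log^4N$, their positions modulo $N$ are uniform up to a total variation error $O(N^{-p})$. Bernstein's inequality gives, with $d=|x'-x|+|u'-u|^{1/2}$,

$$H_{u'}(x')-H_u(x)+h(u'-u)/N\prec1+\min(d,N)^{1/2}. \tag{7.1}$$

Indeed, for uniform positions, the left-hand side is a sum of $N$ independent centered terms of size $O_\prec(1)$ and total variance $O(\min(d,N))$. Between any two states, we thus have

$$K'-K=\varepsilon(n'-n)-h(u'-u)/N+O_\prec(\sqrt N). \tag{7.2}$$

Take $r=N^{1/3}$ in Lemma 4.4. By (7.1), $\rho=1+O_\prec(N^{-1/6})$. For $n'-n\prec N$, we obtain

$$\big(1+O_\prec(N^{-1/6}+D^*/N)\big)(u'-u)=2\alpha\sum_{n<k\le n'}(K_k)_++2(\Psi'-\Psi)+O_\prec(N^{4/3}). \tag{7.3}$$

To prove (i), let an avalanche of size at least $s_0$ start at $(n,u)$. In that state, $K\prec1$ and $\Psi\prec N^{2/3}$. For $n-3N\le m\le n$, (7.2) and (7.3) give

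$$K_m\le-\varepsilon(n-m)+\frac{3h}N\sum_{m<k\le n}(K_k)_++O_\prec(\sqrt N).$$

Gronwall's lemma shows that $(K_m)_+\prec\sqrt N$, and hence that $K_m\le-\varepsilon(n-m)+O_\prec(\sqrt N)$. If $\varepsilon\sqrt N$ exceeds a large power of $\log N$, then $K_m<0$ for all $m\in[n-3N,n-N]$. These spikes would belong to a single avalanche of size greater than $N$, which is impossible. This proves (i).

Assume from now on that $\varepsilon=O(N^{-1/2})$. Put $m_0=\lceil2/h\rceil$. By (7.2) and (7.3),

$$K_{n'}\le K_n-\frac hN\sum_{n<k\le n'}(K_k)_++E\qquad(0\le n'-n\le m_0N), \tag{7.4}$$

where $E\prec\sqrt N+\bar D^2/N$ whenever $D\prec\bar D$. Inequality (7.4) implies

$$K_{n+m_0N}\le\tfrac12(K_n)_++E. \tag{7.5}$$

To see this, apply (7.4) from an intermediate index at which $K\le(K_n)_+/2$ if there is one, and from $n$ otherwise.

Iterating (7.5) $\lceil\log^2N\rceil$ times gives $D\prec\sqrt N+\bar D^2/N$. Starting from $\bar D=N^{1-3a}$, a bounded number of repetitions gives $D\prec\sqrt N$. Then (7.3) becomes

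$$u_{n'}-u_n=2\sum_{n<k\le n'}(K_k)_++O_\prec(N^{4/3})\qquad(n'-n\prec N). \tag{7.6}$$

### 7.2. The limiting equation

For a continuous $1$-periodic function $B$ and $\theta\ge0$, consider

$$dR=dB+(\theta-2hR_+)\,d\tau. \tag{7.7}$$

**Lemma 7.1.** *Equation (7.7) has exactly one bounded solution on $\mathbb R$ that is nonnegative somewhere. This solution $R_\theta$ is $1$-periodic.*

*Proof.* The function $R-B$ solves a scalar differential equation with periodic coefficients, whose right-hand side is nonincreasing in the unknown. Solutions are ordered, and the distance between two of them is nonincreasing. Thus $R(\tau+1)-R(\tau)$ has constant sign and nonincreasing modulus. Boundedness as $\tau\to-\infty$ forces it to vanish, and then $2h\int_0^1R_+=\theta$.

If $\theta=0$, this gives $R=B-\max B$. If $\theta>0$, two periodic solutions are ordered and have the same positive area above zero, so they meet and coincide. Existence for $\theta>0$ holds because $R(1)-R(0)$ equals $\theta$ when $R(0)$ is very negative, and is negative when $R(0)$ is large. ∎

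**Lemma 7.2.** *Let $B$ be a Brownian bridge. For every bounded measurable functional $\Phi$,*

$$\mathbb E\,\Phi(R_\theta)=\mathbb E[\varpi\,\Phi(Y_\theta)].$$

*If $\theta>0$, then almost surely $0$ is not a local maximum value of $R_\theta$.*

*Proof.* The case $\theta=0$ is clear. For $\theta>0$, we use a change of variables of Kac–Rice type.

Let $\Theta$ be an independent standard Gaussian variable, so that $W_\tau=B_\tau+\tau\Theta$ is a Brownian motion on $[0,1]$. Let $Z^y$ solve $dZ=dW-2hZ_+d\tau$ with $Z_0=y$. The function

$$\chi(y)=y-Z^y_1=2h\int_0^1Z^y_+-\Theta$$

is nondecreasing and Lipschitz. Almost everywhere, $\chi'(y)=1-e^{-2h\mathcal O(Z^y)}$, where $\mathcal O$ denotes the time spent above $0$. If $\Theta<0$, then $\chi\ge|\Theta|$. If $\Theta>0$, then $\chi$ changes sign at a unique zero, where $Z^y=R_\Theta$.

Let $\Phi$ be bounded and continuous, and let it vanish on paths with a large starting value in modulus. For a compactly supported approximate identity $j_\eta$, bounded convergence gives

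$$\mathbb E\int\Phi(Z^y)\,j_\eta(\chi(y))\,\chi'(y)\,dy\longrightarrow\mathbb E\big[\Phi(R_\Theta)\mathbf 1_{\Theta>0}\big].$$

By the formulas of Girsanov and Itô, the law of $Z^y$ has density

$$\exp\Big(h(Z_0)_+^2-h(Z_1)_+^2+h\mathcal O(Z)-2h^2\int_0^1Z_+^2\Big)$$

with respect to Brownian motion started at $y$. The factor $j_\eta$ pins the endpoint at $y$ in the limit. Therefore

$$\int_0^\infty e^{-\theta^2/2}\,\mathbb E\,\Phi(R_\theta)\,d\theta=\int_{\mathbb R}\mathbb E\Big[\Phi(B+y)\,2\sinh\big(h\mathcal O(B+y)\big)\,e^{-2h^2\int(B+y)_+^2}\Big]dy.$$

On the right, substitute $\theta=2h\int(B+y)_+$, for which $d\theta=2h\mathcal O\,dy$. On both sides, $\theta$ is the same continuous functional of the path, so $\Phi$ may be multiplied by any bounded continuous function of $\theta$. This proves the formula for almost every $\theta$. Both sides are continuous in $\theta>0$, the left one by the uniqueness in Lemma 7.1. The formula therefore holds for every $\theta>0$, and it extends to all bounded measurable $\Phi$.

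For the last claim, let $I$ be a proper closed arc with rational endpoints. Let $\phi$ be a smooth function that vanishes on $I$ and is positive elsewhere. Write $B=B'+\xi(\phi-\phi(0))$, with $\xi$ Gaussian and independent of $B'$. If $\max_IY_\theta=0$, then

$$2h\int_0^1\big(B'+\xi\phi-\max_IB'\big)_+=\theta.$$

Given $B'$, this holds for at most one value of $\xi$, so it has probability zero. ∎

### 7.3. Proof of (ii)

Divide $(t,t+1]$ into blocks of equal length $\delta\sim N^{-1/2}(\log N)^{C_1}$. If $C_1$ is large, (7.2) shows that w.o.p. each block contains $(1+o(1))h\delta N/\varepsilon$ spikes. Call a *turn* an advance of the front by $N$. Each block then contains $(1+o(1))h\delta/\varepsilon\to\infty$ turns.

Fix a block, starting at magnified time $u_*$, and set

$$R^N(\tau)=N^{-1/2}K_{\lfloor N\tau/\alpha\rfloor},\qquad B^N(\tau)=N^{-1/2}\big(H_{u_*}(N\tau)-H_{u_*}(0)\big).$$

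The function $-B^N$ is a uniform empirical process. By Komlós, Major and Tusnády (1975), it can be coupled with a Brownian bridge so that their uniform distance exceeds $N^{-1/2}(C\log N+x)$ with probability at most $Ce^{-cx}$. Thus $\|B^N-B\|_\infty\prec N^{-1/2}$ for a Brownian bridge $B$.

For spikes in the block, or within $O_\prec(N)$ spikes of it, we have $u_k-u_*\prec N^{3/2}$. By (7.1),

$$H_{u_k}=H_{u_*}-h(u_k-u_*)/N+O_\prec(N^{3/8}).$$

Combining this with (3.4) and (7.6), we get, for $0\le\tau'-\tau\prec1$,

$$R^N(\tau')-R^N(\tau)=B(\tau')-B(\tau)+\int_\tau^{\tau'}\big(\varepsilon\sqrt N-2hR^N_+\big)+O_\prec(N^{-1/8}). \tag{7.8}$$

So (7.4) holds with $E=C(1+\|B\|_\infty)\sqrt N$, and (7.5) gives $R^N\le C(1+\|B\|_\infty)$. Moreover, $R^N$ is nonnegative somewhere in each unit interval, because avalanches have size at most $N$. Then (7.8) gives $|R^N|\le C(1+\|B\|_\infty)$.

On events of probability arbitrarily close to $1$, $B$ belongs to a fixed compact set. On such events, the Arzelà–Ascoli theorem applies to the integer translates of $R^N$. Every limit is a bounded solution of (7.7) on $\mathbb R$ that is nonnegative somewhere. By Lemma 7.1, $R^N-R_\theta\to0$ in probability, uniformly over the block extended by any bounded number of turns.

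An avalanche of size at least $s_0$ corresponds to an interval of length at most $1$ with $K\ge0$ at both ends and $K\le s_0$ inside. Any nondegenerate limit of such intervals is an interval on which $R_\theta\le0$, with zeros at both ends. If $\theta>0$, it has no interior zero, by Lemma 7.2. If $\theta=0$, the same holds because $R_0$ has exactly one zero per period. The limit is thus the closure of a component of $\{R_\theta<0\}$.

Conversely, $K<0$ on any compact subinterval of such a component, for large $N$. The corresponding spikes belong to a single avalanche.

It follows that the sum of $f(\text{size}/N)$ over the block, divided by the number of turns, converges in law to the sum of $f(|I|)$ over the components of $\{R_\theta<0\}$ in one period. This ratio is bounded w.o.p., since $f$ vanishes near $0$. Taking expectations, summing over the blocks and applying Lemma 7.2 proves (ii).

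### 7.4. Proof of (iii)

We may assume that $\eta<1/16$, and it suffices to treat $N^\eta\le s\le N^{1-2\eta}$. Put $\mathcal T=h/\varepsilon$. Counting the spikes and avalanches of $(t,t+1]$, define

$$\Lambda(r)=\frac{\#\{k:|K_k|\le r\}}{2r\,\mathcal T\sqrt N},\qquad\Gamma(s)=\sum_{\text{size}\,\ge s_0}\min(\text{size}-1,s).$$

We compute $\Lambda$ at large scales, and then show that it is almost constant across scales and determines $\Gamma$. We use the standard bounds $\mathcal L^c\prec1$ and $\mathcal L^c-\mathcal L^{c'}\prec|c-c'|^{1/2}+N^{-1}$ for the occupation density on $[0,1]$ of a Brownian motion or bridge. They are uniform in the levels, and follow from Tanaka's formula.

*First step: large scales.* The flow of (7.7) is nonexpansive. By (7.8), on intervals of length $O_\prec(1)$, $R^N$ stays within $O_\prec(N^{-1/8})$ of the exact solution with the same initial value.

The difference $e$ between that solution and $R_\theta$ satisfies

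$$|e|'\le-2h\min\big(|e|,(R_\theta)_+\big)\le-2h|e|(R_\theta)_+/J,$$

where $J\prec1$ bounds both $|e|$ and $(R_\theta)_+$. So $|e|$ contracts by a factor $\exp(-\theta/J)$ per turn. Starting polylogarithmically many turns before a block, we get $R^N-R_\theta\prec N^{-1/8}$ on that block. With Lemma 7.2, this gives

$$\Lambda(r)\prec1,\qquad\mathbb E\Lambda(r)\to\mathbb E[\varpi\mathcal L]\qquad\big(N^{1/2-\eta}\le r\le N^{1/2-\eta/4}\big). \tag{7.9}$$

*Second step: a Brownian estimate.* Let $\beta$ be a Brownian motion, and let $N^{-1}\le\varrho\le1$. Uniformly in $c$,

$$\big|\{x\le1:\max_{[x,x+\varrho]}\beta\ge c\}\big|-\big|\{x\le1:\beta_x\ge c\}\big|=\sqrt{2\varrho/\pi}\,\mathcal L^c+O_\prec(\varrho^{3/4}). \tag{7.10}$$

To prove this, replace the indicator of $\{\beta_x<c\le\max_{[x,x+\varrho]}\beta\}$ by its conditional expectation given the past at $x$. The occupation formula then yields the right-hand side.

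The replacement errors, integrated over consecutive intervals of length $\varrho$, split by parity into two martingale difference sequences bounded by $\varrho$. Only $O_\prec(\varrho^{-1/2})$ of these intervals start within $\sqrt\varrho\log N$ of the level $c$. The conditional variances therefore sum to $O_\prec(\varrho^{3/2})$, and the martingale Bernstein inequality [Freedman (1975)] bounds the total error by $O_\prec(\varrho^{3/4})$. Monotonicity in $c$ and $\varrho$ gives uniformity.

*Third step: local approximation.* Put $\vartheta=N^{-\eta/32}$, and let $N^\eta\le L\le N^{1-\eta}$. Cut the spikes into groups of $L$. Call a group *active* if $|K_k|\le\sqrt L$ at some index in that group or the next one.

Let $\Delta$ be the duration of such a pair of groups. Apply Lemma 4.4 with $r$ a large power of $\log N$, so that $\rho\ge1/2$. Together with (7.1), this gives

$$\Delta\prec L(1+D^*)+(1+D^*)^2,\qquad D^*\prec\sqrt L+\Delta^{1/4}+\Delta/N.$$

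Since $D^*\prec\sqrt N$, the first bound gives $\Delta/N\prec\sqrt L$. The two bounds together then give $\Delta\prec L^{3/2}$.

Apply the strong approximation to $H_u(x+\cdot)-H_u(x)$ at each point $(u,x)$ of a polynomial grid. This produces polynomially many Brownian motions. By (3.4) and (7.1), for every active group, starting at an index $k$, one of them satisfies

$$L^{-1/2}K_{k+j}=\beta(j/L)-c+O_\prec(\vartheta^4),\qquad0\le j<2L, \tag{7.11}$$

for some level $c$. Here the errors are $O_\prec(L^{-1/8})$ from the motion of the copies, and $O_\prec(\sqrt{L/N}+\sqrt\varepsilon)$ from the remaining terms. The Brownian estimates hold simultaneously for all these motions and all levels, so the random choice of $\beta$ and $c$ is harmless.

*Fourth step: descent through the scales.* On an active group, $|K|\le r_L:=\sqrt L(\log N)^C$. If $\Lambda(r_L)\prec1$, there are therefore $O_\prec(\mathcal T\sqrt{N/L})$ active groups.

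Let $r$ and $\sqrt s$ belong to $[\vartheta^2\sqrt L,\vartheta\sqrt L]$. Only active groups contribute to $\Lambda(r)$. By (7.11), each contains

$$2r\sqrt L\,\big(\mathcal L^c+O_\prec(\sqrt\vartheta)\big)$$

indices with $|K_k|\le r$.

Call an index $k$ *internal* if $P_k>0$ and its avalanche has size at least $s_0$. Then $\Gamma(s)$ counts the internal indices that are followed within $s$ steps by a noninternal one. Such indices lie in active groups, since $0\le K\le s_0$ at the end of the avalanche. An index with $K_k<-s_0$ is internal, and an index with $K_k>s_0$ is not. By (7.10) and (7.11), each active group therefore contributes

$$\sqrt{2sL/\pi}\,\big(\mathcal L^c+O_\prec(\sqrt\vartheta)\big)$$

to $\Gamma(s)$. Summing over the active groups, we obtain

$$\frac{\Gamma(s)}{\mathcal T\sqrt{2sN/\pi}}=\Lambda(r)+O_\prec(\sqrt\vartheta)$$

for all $r$ and $\sqrt s$ in this range. In particular, $\Lambda$ is constant on the range up to $O_\prec(\sqrt\vartheta)$.

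Start from $L=N^{1-\eta}$, where (7.9) applies, and replace $L$ by $\vartheta^2L$ a bounded number of times. Successive ranges meet, and the bound $\Lambda(r_L)\prec1$ needed at each stage comes from (7.9) or from the earlier stages. Hence

$$\mathbb E\,\Gamma(s)\sim\mathcal T\,\mathbb E[\varpi\mathcal L]\sqrt{2sN/\pi}$$

uniformly for $N^\eta\le s\le N^{1-2\eta}$. For $s\ge s_0$, the increments $\mathbb E\Gamma(s)-\mathbb E\Gamma(s-1)=\bar\nu_t(s+1)$ are nonincreasing. Comparing $\mathbb E\Gamma(s)$ with $\mathbb E\Gamma((1\pm\eta')s)$ and letting $\eta'\to0$ gives

$$\bar\nu_t(s)\sim\mathcal T\,\mathbb E[\varpi\mathcal L]\sqrt{N/(2\pi s)}$$

in the interior of this range. Since $\eta$ is arbitrary, (iii) follows. ∎

## References

Beggs, J. M. and Plenz, D. (2003). Neuronal avalanches in neocortical circuits. *J. Neurosci.* **23** 11167–11177.

Blore, T., Flynn, D. G. M. and Hambly, B. (2025). Particle systems and the supercooled Stefan problem with non-integrable initial data. arXiv:2507.16703.

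Blore, T., Flynn, D. G. M. and Hambly, B. (2026). Particle systems and the supercooled Stefan problem: Long time behaviour and fluctuations. arXiv:2611.17200.

Brunel, N. and Hakim, V. (1999). Fast global oscillations in networks of integrate-and-fire neurons with low firing rates. *Neural Comput.* **11** 1621–1671.

Cáceres, M. J., Carrillo, J. A. and Perthame, B. (2011). Analysis of nonlinear noisy integrate & fire neuron models: Blow-up and steady states. *J. Math. Neurosci.* **1** Art. 7.

*Convergence to equilibrium in the nonlinear noisy leaky integrate-and-fire model: Relaxed flux integrals* (2026). Preprint, arXiv:2612.25111.

Delarue, F., Inglis, J., Rubenthaler, S. and Tanré, E. (2015a). Global solvability of a networked integrate-and-fire model of McKean–Vlasov type. *Ann. Appl. Probab.* **25** 2096–2133.

Delarue, F., Inglis, J., Rubenthaler, S. and Tanré, E. (2015b). Particle systems with a singular mean-field self-excitation. Application to neuronal networks. *Stochastic Process. Appl.* **125** 2451–2492.

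Delarue, F., Nadtochiy, S. and Shkolnikov, M. (2022). Global solutions to the supercooled Stefan problem with blow-ups: Regularity and uniqueness. *Probab. Math. Phys.* **3** 171–213.

Dembo, A. and Tsai, L.-C. (2019). Criticality of a randomly-driven front. *Arch. Ration. Mech. Anal.* **233** 643–699.

Dou, X. and Zhou, Z. (2022). Dilating blow-up time: A generalized solution of the NNLIF neuron model and its global well-posedness. Preprint.

Dwass, M. (1969). The total progeny in a branching process and a related random walk. *J. Appl. Probab.* **6** 682–686.

Eurich, C. W., Herrmann, J. M. and Ernst, U. A. (2002). Finite-size effects of avalanche dynamics. *Phys. Rev. E* **66** 066137.

Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32** 111–131.

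Levina, A. and Herrmann, J. M. (2014). The Abelian distribution. *Stoch. Dyn.* **14** 1450001.

Mirollo, R. E. and Strogatz, S. H. (1990). Synchronization of pulse-coupled biological oscillators. *SIAM J. Appl. Math.* **50** 1645–1662.

Ostojic, S., Brunel, N. and Hakim, V. (2009). Synchronization properties of networks of electrically coupled neurons in the presence of noise and heterogeneities. *J. Comput. Neurosci.* **26** 369–392.

Sadun, L. and Taillefumier, T. (2022). Global solutions with infinitely many blowups in a mean-field neural network. arXiv:2205.08035.

Sly, A. (2021). On one-dimensional multi-particle diffusion limited aggregation. In *In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius*. Birkhäuser, Cham.
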